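\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[only,llbracket,rrbracket]{stmaryrd}

\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\sem}[1]{\llbracket#1\rrbracket}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\ar}{\rightsquigarrow}
\newcommand{\eval}{\mathrel{{\succ}\mskip-6mu{\succ}}}
\newcommand{\rv}{\vartriangleleft}
\newcommand{\rt}{\blacktriangleleft}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\vtt}{\mathtt{t\!t}}
\newcommand{\vff}{\mathtt{f\!f}}
\newcommand{\test}{\mathtt{test}}
\newcommand{\case}[2]{\mathtt{case}~#1~\{#2\}}
\newcommand{\code}[1]{\lceil#1\rceil}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
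\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Higher-Order Operators in the Unitary Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the realizability model of D\'iaz-Caro, Guillermo, Miquel and Valiron, the values of type $\sharp\B\to\sharp\B$ represent exactly the unitary operators of $\C^2$. We extend this characterization to operator types of every order, built with both arrows of the model. Their values represent exactly the higher-order polynomials that preserve unit spheres and are linear in their quantum arguments. When no argument is a duplicable function, these are the sphere-preserving linear maps between finite-dimensional spaces. We compare them with the maps of higher-order quantum theory, and show that the characterization fails if arbitrary result types are allowed.
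\end{abstract}

\section{Introduction}

In the calculus Lineal~\cite{AD}, programs can be added and multiplied by complex scalars. Quantum gates and quantum control are then programmable, but so are many maps that do not preserve the norm. D\'iaz-Caro, Guillermo, Miquel and Valiron~\cite{DGMV} used realizability to single out the good programs. In their model a type is a set of unit vectors, and an untyped term has that type when it evaluates to one of them. Their main result \cite[Theorem~IV.12 and Corollary~IV.13]{DGMV} is that the values of types $\sharp\B\to\sharp\B$ and $\sharp\B\Rightarrow\sharp\B$ represent exactly the unitary operators of $\C^2$. Here $\sharp\B$ is the type of qubits. The type $A\to B$ contains single abstractions, which can be duplicated, while $A\Rightarrow B$ contains superpositions of abstractions.

Quantum programs also take operators as arguments, in order to iterate, control or reorder them. The model has types for such programs, for instance $(\sharp\B\Rightarrow\sharp\B)\to(\sharp\B\Rightarrow\sharp\B)$, but the theorem does not say what these types contain.

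The first-order proof rests on two facts: the domain has a finite basis, and application is linear by construction. Neither is enough at higher order. An argument of type $\sharp\B\Rightarrow\sharp\B$ is a superposition of pieces of code, which need not preserve the norm individually. A realizer may copy each piece, run it on anything, and use unrestricted recursion. It is linear in the code, but nothing in the syntax makes it linear in the operator that the code computes, or even a function of that operator.

This paper shows that the norm condition alone enforces both properties, and identifies the resulting maps at every order.

\subsection{Contributions}

(1) We characterize the values of every \emph{operator type} (Theorem~\ref{t:main}). These types are built from data types with both arrows, nested to any depth, and each chain of arrows ends in a quantum data type. The values represent exactly the sphere-preserving higher-order polynomials that are linear in their quantum arguments.

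(2) When no argument is a duplicable function, the values represent exactly the sphere-preserving linear maps between finite-dimensional spaces (Corollary~\ref{c:linear}). Under a condition on dimensions, these are the deterministic higher-order quantum maps with one Kraus operator (Corollary~\ref{c:hoqt}). Without that condition there can be more, such as the transposition of an unknown unitary.

(3) We show that the linear characterization does not extend to the whole grammar of~\cite{DGMV} (Proposition~\ref{p:deutsch}).

\subsection{Related Works}

The theorem of~\cite{DGMV} has been extended within first order. D\'iaz-Caro and Malherbe~\cite{DM} extract from the model a finite type system that expresses all isometries on qubits. D\'iaz-Caro, Hainry, P\'echoux and Silva~\cite{PUNQ} prove soundness and completeness for isometries from $n$ to $k$ qubits. D\'iaz-Caro, Malherbe and Romero~\cite{DMR} characterize unitaries in any finite dimension, over arbitrary orthonormal bases. We know of no earlier characterization of the realizers at types with function arguments. The closest observation is in~\cite{DGMV} itself, where rescaling an argument shows that the Church numeral $\bar n$ does not realize $(\sharp\B\Rightarrow\sharp\B)\Rightarrow(\sharp\B\Rightarrow\sharp\B)$ for $n\ne1$. Our Section~\ref{s:linear} develops that idea.

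Other approaches to higher-order unitarity start from a linear typed syntax~\cite{AJ,HT,LVV}. Lamiroy, Valiron and Vilmart~\cite{LVV} interpret their logic by linear maps that preserve unitaries hereditarily. The sets $L_A$ of Section~\ref{s:repr} are essentially theirs, with isometries in place of unitaries. What we add is that untyped realizability produces exactly these sets. Hirata and Tsukada~\cite{HT} instead restrict the causal maps of~\cite{KU} (see also~\cite{BP}) to those coming from Hilbert spaces, a condition of the kind found in Corollary~\ref{c:hoqt}. Transposition as a higher-order operation is studied in~\cite{CL,ABCPS}.

Several of our tools are classical. Higher-order polynomials are analogues of the second-order polynomials of Kapron and Cook~\cite{KC}. We evaluate open terms as in Lassen's eager normal forms~\cite{Lassen}, and the maps $\up$ and $\dn$ come from normalization by evaluation~\cite{BS}. Finite typed approximants of untyped terms also appear in~\cite{TN}, for a nondeterministic calculus.

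\subsection{Outline}

Section~\ref{s:calculus} recalls the calculus and introduces operator types. Section~\ref{s:model} defines the model and states the theorem, which is proved in Sections~\ref{s:poly} and~\ref{s:linear}. Section~\ref{s:repr} gives its explicit forms and its limits. The longer proofs are in the appendix.

\section{The calculus and its types}\label{s:calculus}

\subsection{Values, terms and evaluation}

We recall what we need from \cite[Sections~II--IV]{DGMV}. \emph{Pure values} and \emph{pure terms} are given by
\begin{align*}
v&::=x\mid\lambda x.\vec s\mid *\mid(v,v')\mid\mathtt{inl}(v)\mid\mathtt{inr}(v)\\
t&::=v\mid t\,t'\mid t;\vec s\mid\mathtt{let}~(x,y)=t~\mathtt{in}~\vec s\mid\mathtt{match}~t~\{\mathtt{inl}(x)\mapsto\vec s\mid\mathtt{inr}(y)\mapsto\vec s\,'\},
\end{align*}
where a \emph{distribution} $\vec s$ is a finite formal $\C$-linear combination of pure terms. We drop the arrows on letters, and say \emph{term} and \emph{value} for distributions of pure terms and of pure values.

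At top level, a term has a canonical form $\sum_i\alpha_it_i$ with distinct $t_i$, and its \emph{domain} $\dom(t)$ is the set of the $t_i$. Summands with coefficient $0$ are never erased. The empty sum is $\vec0$. Inside a pure term, distributions are compared only up to renaming of bound variables. Constructors, application and the tested position of each destructor are extended by linearity. So is substitution: $t\langle x:=\sum_j\beta_jw_j\rangle=\sum_j\beta_j\,t[x:=w_j]$.

Atomic evaluation $t\triangleright t'$ contracts a call-by-value redex ($\beta$, sequence, let or match) in a context
\[
E::=[\cdot]\mid t\,E\mid E\,v\mid E;s\mid\mathtt{let}~(x,y)=E~\mathtt{in}~s\mid\mathtt{match}~E~\{\cdots\}.
\]
It is deterministic and stable under substitution of pure values. A step rewrites $\alpha t+r$ to $\alpha t'+r$ when $t\triangleright t'$. The reflexive-transitive closure $\eval$ is linear, confluent and compatible with the contexts $E$. We write $\val(t)$ for the value of $t$, if there is one.

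The \emph{evaluation tree} of a pure term $t$ has root $t$. If $t\triangleright t'$, its children are the trees of the elements of $\dom(t')$. A closed pure term \emph{converges} if its tree is finite and every irreducible node is a value. We then write $h(t)$ for the height of the tree. A term converges if every element of its domain does.

\begin{lemma}\label{l:tree}
A closed term evaluates to a value if and only if it converges. If $t$ is pure and $E[t]$ converges, then $t$ converges and $h(t)\le h(E[t])$.
\end{lemma}
\begin{proof}
A convergent term evaluates to a value, by induction on heights and linearity. Conversely, values converge. If $t\triangleright t'$ and $\alpha t'+r$ converges, then so does $\alpha t+r$, because no summand is erased. For the last claim, the tree of $E[t]$ contains a copy of the tree of $t$, and $E[s]$ is an irreducible non-value whenever $s$ is.
\end{proof}

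In particular, if $u\,w$ converges, $f\in\dom(u)$ and $v\in\dom(w)$, then $f\,v$ converges and $\dom(\val(f\,v))\subseteq\dom(\val(u\,w))$.

\subsection{Unitary types}

Closed values carry the $\ell_2$-norm for which closed pure values are orthonormal. A type $A$ denotes a set $\sem A$ of closed values of norm $1$, the \emph{values of type $A$}. We write $t\Vdash A$ when $\val(t)\in\sem A$. The types are interpreted as follows.
\begin{itemize}
\item $\sem\U=\{*\}$. The set $\sem{A+B}$ consists of the $\mathtt{inl}(v)$ and $\mathtt{inr}(w)$, and $\sem{A\times B}$ of the $(v,w)$, for $v\in\sem A$ and $w\in\sem B$. We put $\B=\U+\U$, with values $\vtt$ and $\vff$.
\item $\sem{\flat A}$ is the union of the domains of the elements of $\sem A$. The set $\sem{\sharp A}$ consists of the linear combinations of elements of $\sem A$ that have norm $1$.
\item $\sem{A\to B}$ consists of the closed abstractions $u$ with $u\,w\Vdash B$ for all $w\in\sem A$. The set $\sem{A\Rightarrow B}$ consists of the closed unit distributions of abstractions with the same property.
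\end{itemize}
A type is \emph{pure} if all its values are pure.

A \emph{data type} $D$ is a type without arrows. Its \emph{basis} $B_D=\sem{\flat D}$ is finite, nonempty and contained in $\sem D$. The set $\sem{\sharp D}$ consists of all unit values with domain in $B_D$. If $\val(t)$ has its domain in $B_D$, then $\pi(t)\in\C^{B_D}$ is its vector of coefficients. Nesting destructors gives a construct $\case{t}{d\mapsto s_d}$, with one branch for each $d\in B_D$. It gets stuck on every closed pure value outside $B_D$.

\subsection{Operator types}

\begin{definition}[Operator types]
\emph{Quantum types} $Q$, \emph{pure function types} $P$ and \emph{operator types} $A$ are generated by
\[
Q::=\sharp D\mid A\Rightarrow Q\qquad\quad P::=A\to Q\mid D_0\to P\mid P\to P\qquad\quad A::=D\mid Q\mid P,
\]
where $D$ ranges over data types and $D_0$ over pure data types. We also require that every type to the left of an arrow be inhabited.
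\end{definition}

The last requirement only excludes arrows that impose no condition. Operator types include the circuit types $\U\to(\sharp D\Rightarrow\sharp D')$ of~\cite{DGMV}, and all types built from them with $\to$.

The letter $R$ stands for a type $Q$ or $P$, and $\ar$ for either arrow. Every $R$ has the form
\begin{equation}\label{e:R}
R=A_1\ar\cdots\ar A_n\ar\sharp D ,
\end{equation}
and is a \emph{function type} if $n\ge1$. We use this notation whenever $R$ is fixed. If the arrow after $A_{j+1}$ is $\to$, then the grammar forces $A_1,\dots,A_j$ to be pure.

\begin{definition}[Well-formed values]
A closed value is \emph{well formed} at $\sharp D$ if its domain is in $B_D$. It is well formed at $A\to R$ (resp.\ $A\Rightarrow R$) if it is an abstraction (resp.\ a unit distribution of abstractions) whose application to any $w\in\sem A$ evaluates to a value that is well formed at $R$.
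\end{definition}

Thus $u\in\sem R$ if and only if $u$ is well formed and $\|\pi(u\,w_1\cdots w_n)\|=1$ for all $w_i\in\sem{A_i}$. The next lemma repeats the argument for the rule \textsc{UnitLam} of~\cite{DGMV}.

\begin{lemma}\label{l:curry}
Let $f=\lambda x_1.(z_1+\lambda x_2.(z_2+\cdots+\lambda x_n.(z_n+t)\cdots))$ be closed, where every $x_i$ occurs in $t$ and each $z_i$ may be absent. Suppose that whenever the $x_i$ are replaced by elements of $\sem{\flat A_i}$, each $z_i$ evaluates to $\vec0$ and $t$ evaluates to a value with domain in $B_D$. Then $f$ is well formed at $R$.
\end{lemma}
\begin{proof}
For $j<n$, the value of $f\,w_1\cdots w_j$ is a combination of abstractions indexed by $\dom(w_1)\times\dots\times\dom(w_j)$, with the products of the coefficients as coefficients. These abstractions are distinct because the $x_i$ occur in $t$, so the norm is $1$. If the next arrow is $\to$, then $w_1,\dots,w_j$ are pure and the value is a single abstraction. The case $j=n$ is the hypothesis on $t$.
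\end{proof}

\section{A model of polynomial functionals}\label{s:model}

\subsection{Higher-order polynomials}

Consider the sets obtained from $\C$ and from finite sets by forming full function spaces. An element of such a set is a \emph{polynomial} if it is denoted by a closed simply typed $\lambda$-term over the following constants: the complex numbers, $+$, $\times$, the elements of finite sets, and the functions from finite sets to $\C$. The last kind includes the indicator functions $\delta_d$. For example, $G\mapsto G(G(1))+G(0)^2$ is a polynomial of type $(\C\to\C)\to\C$. Complex conjugation is not available. Polynomials are closed under application and under pointwise linear combinations. Inspecting normal forms gives the following.

\begin{fact}\label{f:liouville}
For finite $I$ and $J$, the polynomials $\C^I\to\C^J$ and $\C\to\C^J$ are the polynomial maps in the usual sense. In particular, a polynomial $\C\to\C^J$ of constant norm is constant.
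\end{fact}

\subsection{The spheres}

To each operator type $A$ we attach a vector space $X_A$ and a set $I_A$:
\[
X_D=\C^{B_D},\qquad I_D=B_D,\qquad X_{A\ar R}=I_{A\ar R}=(I_A\to X_R).
\]
For $F\in X_{D\ar R}$ and $b\in X_D$, we put $F(b)=\sum_db_dF(d)$. So $X_{\sharp D\ar\sharp D'}$ is a space of matrices. We write $F(b_1,\dots,b_n)$ for $F(b_1)\cdots(b_n)$.

A \emph{decomposition} $b=\sum_j\alpha_jb_j$ of a polynomial $b\in X_A$ is
\begin{itemize}
\item its expansion in the basis, if $A$ is a data type;
\item the trivial one $b=1\cdot b$, if $A$ is a pure function type;
\item any expression of $b$ as a finite combination of polynomials of $X_A$, if $A$ is a quantum function type.
\end{itemize}

\begin{definition}[Sphere of a type]\label{d:sphere}
For a data type, $S_D=\pi(\sem D)$. For a function type $R$, the set $S_R$ consists of the polynomials $F\in X_R$ such that, for all $b_i\in S_{A_i}$,
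\begin{itemize}
\item[(S1)] $\|F(b_1,\dots,b_n)\|=1$, and
\item[(S2)] $F(b_1,\dots,b_n)=\sum_{j_1,\dots,j_n}\alpha_{1j_1}\cdots\alpha_{nj_n}F(b_{1j_1},\dots,b_{nj_n})$ for all decompositions $b_i=\sum_j\alpha_{ij}b_{ij}$.
\end{itemize}
\end{definition}

Condition (S2) expresses linearity in the quantum function arguments. Note that $F(b)\in S_R$ whenever $F\in S_{A\ar R}$ and $b\in S_A$.

\begin{definition}[Representation]
A value $u$ \emph{represents} $b\in S_D$ if $u\in\sem D$ and $\pi(u)=b$. It represents $F\in S_{A\to R}$ (resp.\ $F\in S_{A\Rightarrow R}$) if it is a closed abstraction (resp.\ a closed unit distribution of abstractions) and, whenever $w$ represents some $b\in S_A$, the term $u\,w$ evaluates to a value representing $F(b)$.
\end{definition}

\begin{theorem}[Characterization of the values of an operator type]\label{t:main}
Let $A$ be an operator type. A closed value has type $A$ if and only if it represents an element of $S_A$. Moreover, every element of $S_A$ is represented by a value.
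\end{theorem}

For $A=\sharp\B\ar\sharp\B$, the sphere $S_A$ is the unitary group of $\C^2$, and we recover the result of~\cite{DGMV}.

\begin{example}
The sphere of $\sharp\U\to\sharp\U$ is the unit circle. The sphere of $N=(\sharp\U\to\sharp\U)\to\sharp\U$ consists of the polynomials of modulus $1$ on the circle, that is, the monomials $z\mapsto cz^k$ with $|c|=1$. The sphere of $N\to\sharp\U$ contains $G\mapsto G(1)-2G(0)$. As this shows, a functional may call its argument outside the sphere.
\end{example}

\section{Realizers are polynomial}\label{s:poly}

A realizer may call its argument on values that do not have the expected type. We therefore need a semantics that ignores norms, and we use continuations.

For a set $X$, let $TX=(X\to\C)\to\C$, and for $a\in X$ let $\eta a=(k\mapsto k(a))$. Put
\[
[D]=B_D,\qquad [A\ar R]=[A]\to T[R].
\]
For $m\in T[A\ar R]$ and $a\in[A]$, let $m\bullet a=(k\mapsto m(f\mapsto f(a)(k)))\in T[R]$. This is linear in $m$, and $(\eta f)\bullet a=f(a)$.

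\begin{definition}
We relate closed pure values to elements of $[A]$ by $\rv$, and closed terms to elements of $T[A]$ by $\rt$.
\begin{itemize}
\item At a data type, $v\rv a$ if $v=a$.
\item At $A\ar R$, $f\rv a$ if $f$ is an abstraction and $f\,v\rt a(b)$ whenever $v\rv b$.
\item $t\rt m$ if $t\eval\sum_i\alpha_iv_i$ and $m=\sum_i\alpha_i\,\eta a_i$ for some $v_i\rv a_i$. Repetitions among the $v_i$ are allowed.
\end{itemize}
Let $\Gamma$ be a list of typed variables, and $[\Gamma]$ the product of the corresponding sets $[A]$. A term $t$ \emph{computes} $p:[\Gamma]\to T[A]$ if $t\rho\rt p(\gamma)$ for every substitution $\rho$ of closed pure values with $\rho(x)\rv\gamma(x)$ for all $x$. Functions on $[\Gamma]$ are understood to be curried.
\end{definition}

The following rules are immediate, and they preserve polynomials.
\begin{itemize}
\item A variable $x$ computes $\gamma\mapsto\eta(\gamma(x))$. A linear combination of terms computes the same combination of functions.
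\item If $s$ computes $q$ in $\Gamma,x:A$, then $\lambda x.s$ computes $\gamma\mapsto\eta(a\mapsto q(\gamma,a))$.
\item If $s$ and $t$ compute $p$ and $p'$, then $s\,t$ computes $\gamma\mapsto\bigl(k\mapsto p'(\gamma)(a\mapsto(p(\gamma)\bullet a)(k))\bigr)$.
\end{itemize}
At a data type, $t\rt m$ implies $\pi(t)=(m(\delta_d))_d$.

\begin{proposition}[Polynomiality]\label{p:poly}
For every $f\in\sem{\flat A}$ there is a polynomial $a\in[A]$ with $f\rv a$. Hence for every $u\in\sem A$ there is a polynomial $m\in T[A]$ with $u\rt m$.
\end{proposition}

The proof is in the appendix. Summands with coefficient $0$ must be evaluated too, so each argument type contains a value that triggers every possible behaviour of its caller. A realizer converges on that value, and its finite evaluation tree yields the polynomial.

We pass between $[A]$ and $I_A$ by maps $\dn:[A]\to I_A$ and $\up:I_A\to[A]$. Both are the identity at data types. For a function type $R$, with $m\in T[R]$, $a\in[R]$, $F\in X_R$ and $b_i\in I_{A_i}$, let
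\begin{align*}
(\dn m)(b_1,\dots,b_n)(d)&=(m\bullet\up b_1\bullet\dots\bullet\up b_n)(\delta_d),\qquad\qquad \dn a=\dn(\eta a),\\
\up F&=a_1\mapsto\eta\Bigl(a_2\mapsto\cdots\eta\Bigl(a_n\mapsto\Bigl(k\mapsto\textstyle\sum_dF(\dn a_1,\dots,\dn a_n)(d)\,k(d)\Bigr)\Bigr)\cdots\Bigr).
\end{align*}
For $m\in T[D]$ we put $\dn m=(m(\delta_d))_d$. These maps preserve polynomials, and $m\mapsto\dn m$ is linear. Induction on types gives $\dn\up F=F$.

\begin{lemma}[Definability]\label{l:def}
For every function type $R$ and every polynomial $F\in X_R$, there is an abstraction $c(F)$, well formed at $R$, such that $c(F)\rv\up F$.
\end{lemma}

\section{Realizers are linear}\label{s:linear}

For closed $s,s'\Vdash R$, write $s\approx s'$ when $\pi(s\,w_1\cdots w_n)=\pi(s'\,w_1\cdots w_n)$ for all $w_i\in\sem{A_i}$. We want to show that no realizer distinguishes $s$ from $s'$. The idea is to apply it to $(1-\mu)s+\mu s'$. The result is a polynomial in $\mu$ of constant norm, and hence is constant.

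However, this combination is not a unit distribution, and neither are its partial applications. At quantum types we repair this by spreading the coefficients over many syntactically distinct copies.

\begin{lemma}[Mixing]\label{l:mix}
Let $R$ be a quantum type and $\mu_1,\dots,\mu_r\in\C$, with $r\ge1$. There are closed terms $M_1,\dots,M_r$ with the following properties, for all closed $t_1,\dots,t_r$ and $t=\sum_iM_i\,t_i$.
\begin{enumerate}
\item If $t_i\rt m_i$ for all $i$, then $t\rt\sum_i\mu_im_i$.
\item If every $t_i$ evaluates to a value well formed at $R$, then so does $t$. In that case $\pi(t\,w_1\cdots w_n)=\sum_i\mu_i\,\pi(t_i\,w_1\cdots w_n)$ for all $w_l\in\sem{A_l}$.
\end{enumerate}
\end{lemma}

At pure types the mixing has to happen under abstractions, so we state the next lemma for open terms. Fix $R$, a context $\Gamma$, and a set $\Theta$ of substitutions of closed values for the variables of $\Gamma$. If $R$ is pure, we require these values to be pure. A pair $(t,p)$ is \emph{admissible} if $p:[\Gamma]\to T[R]$ is a polynomial, $t$ computes $p$, and $t\langle\theta\rangle\Vdash R$ for all $\theta\in\Theta$.

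\begin{lemma}[Rigidity]\label{l:rigid}
Let $\Psi:([\Gamma]\to T[R])\to\C^J$ be a polynomial, with $J$ finite, such that $\|\Psi(p)\|=1$ for every admissible $(t,p)$. If $(t,p)$ and $(t',p')$ are admissible and $t\langle\theta\rangle\approx t'\langle\theta\rangle$ for all $\theta\in\Theta$, then $\Psi(p)=\Psi(p')$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We prove the following by induction on $A$. With Proposition~\ref{p:poly}, they give the theorem.
\begin{itemize}
\item[(a)] A value that represents an element of $S_A$ has type $A$.
\item[(b)] Every element of $S_A$ is represented.
\item[(c)] If $u\in\sem A$ and $u\rt m$ with $m$ a polynomial, then $\dn m\in S_A$ and $u$ represents $\dn m$.
\end{itemize}
They are clear at data types. Let $A$ be the function type $R$ of~\eqref{e:R}. By induction, the values of type $A_i$ are exactly those that represent elements of $S_{A_i}$. Unfolding the definition, $u$ represents $F\in S_R$ if and only if $u$ is well formed and
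\begin{equation}\label{e:rep}
\pi(u\,w_1\cdots w_n)=F(b_1,\dots,b_n)\quad\text{whenever each $w_i$ represents $b_i$.}
\end{equation}
With (S1), this gives (a).

\emph{The values $c(G)$.} Let $w_i\in\sem{A_i}$, with canonical form $\sum_j\alpha_{ij}v_{ij}$. Choose polynomials $a_{ij}$ with $v_{ij}\rv a_{ij}$. By (c) at $A_i$, the value $w_i$ represents $b_i=\sum_j\alpha_{ij}\dn a_{ij}\in S_{A_i}$, and this expression is a decomposition. For every polynomial $G\in X_R$, the relation $c(G)\rv\up G$ gives
\begin{equation}\label{e:can}
\pi(c(G)\,w_1\cdots w_n)=\sum_{j_1,\dots,j_n}\alpha_{1j_1}\cdots\alpha_{nj_n}\,G(\dn a_{1j_1},\dots,\dn a_{nj_n}).
\end{equation}
The right-hand side is linear in $G$. For $G\in S_R$ it equals $G(b_1,\dots,b_n)$ by (S2), which is a unit vector by (S1). So $c(G)\in\sem R$ for all $G\in S_R$. Since $\dn\up G=G$, claim (b) will follow from (c).

\emph{Proof of (c).} Let $w_i$ represent $b_i\in S_{A_i}$, and take any decompositions $b_i=\sum_j\alpha_{ij}b_{ij}$. We define a value $w_i'$ as follows.
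\begin{itemize}
\item If $A_i$ is a data type, $w_i'=w_i$.
\item If $A_i$ is a pure function type, $w_i'=c(b_i)$.
\item If $A_i$ is a quantum function type, $w_i'=\val\bigl(\sum_jM_j\,c(b_{ij})\bigr)$, where the $M_j$ are given by Lemma~\ref{l:mix} for the scalars $\alpha_{ij}$.
\end{itemize}
In all cases $w_i'\rt\sum_j\alpha_{ij}\,\eta\up b_{ij}$.

Suppose that $A_i$ is a function type. Then $w_i'$ is well formed. Apply it to values $z_1,\dots,z_l$ of its argument types, and use~\eqref{e:can} at $A_i$. By linearity in $G$ and Lemma~\ref{l:mix}, the resulting vector is the right-hand side of~\eqref{e:can} for $G=b_i$. This is $b_i(e_1,\dots,e_l)$, where $e_1,\dots,e_l$ are represented by $z_1,\dots,z_l$. By~\eqref{e:rep} at $A_i$, it is also $\pi(w_i\,z_1\cdots z_l)$. Hence $w_i'\in\sem{A_i}$ and $w_i'\approx w_i$.

We now replace the $w_i$ by the $w_i'$, one at a time. At position $i$, the other arguments are values of their types, so they are related to polynomials. By the application rule there is a polynomial $\Psi$ such that $\Psi(m')=\pi(u\cdots t\cdots)$ whenever $t\rt m'$, where $t$ stands in position $i$. This vector has norm $1$ when $t\Vdash A_i$. Lemma~\ref{l:rigid}, with $\Gamma$ empty and $\Theta$ reduced to the empty substitution, shows that the replacement does not change the vector. Therefore
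\[
\pi(u\,w_1\cdots w_n)=\pi(u\,w_1'\cdots w_n')=\sum_{j_1,\dots,j_n}\alpha_{1j_1}\cdots\alpha_{nj_n}\,(\dn m)(b_{1j_1},\dots,b_{nj_n}).
\]
The left-hand side is a unit vector and does not depend on the decompositions. Taking trivial decompositions at function types shows that it equals $(\dn m)(b_1,\dots,b_n)$. Every element of $S_{A_i}$ is represented, so $\dn m$ satisfies (S1) and (S2). By~\eqref{e:rep}, $u$ represents $\dn m$.
\end{proof}

\section{Representation of higher-order operators}\label{s:repr}

\subsection{Linear types}

An operator type is \emph{linear} if no pure function type occurs in it to the left of an arrow. For such types put $L_D=S_D$ and
\[
L_{A\ar R}=\{F:\mathrm{span}(L_A)\to\mathrm{span}(L_R)\text{ linear}\ :\ F(L_A)\subseteq L_R\}.
\]
All these spaces are finite-dimensional. Representation of elements of $L_A$ is defined exactly as for $S_A$.

\begin{corollary}[Characterization of the values of a linear type]\label{c:linear}
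A closed value has the linear type $A$ if and only if it represents an element of $L_A$. Every element of $L_A$ is represented.
\end{corollary}

Write $Q_a$ for a type $\sharp D$ with $|B_D|=a$. At second order, the two arrows give very different answers.

\begin{corollary}\label{c:second}
\leavevmode
\begin{enumerate}
\item The values of type $(Q_a\Rightarrow Q_a)\to(Q_a\Rightarrow Q_a)$ represent exactly the maps $U\mapsto VUW$ and $U\mapsto VU^{\mathsf T}W$, with $V$ and $W$ unitary.
\item For $a\le b$, the values of type $(Q_a\to Q_b)\to(Q_c\to Q_d)$ represent exactly the polynomial maps from $b\times a$ matrices to $d\times c$ matrices that send isometries to isometries.
\end{enumerate}
\end{corollary}
\begin{proof}
Marcus~\cite{Marcus} proved that a linear map on complex $a\times a$ matrices sending unitaries to unitaries has one of the two forms in~(1). So (1) follows from Corollary~\ref{c:linear}. Item~(2) is Theorem~\ref{t:main} with Fact~\ref{f:liouville}.
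\end{proof}

\begin{example}
On qubits, item~(2) includes $U\mapsto U^k$ for $k\ge0$ and $U\mapsto\det(U)\,U^{-1}$. It excludes $U\mapsto U^{-1}$ and $U\mapsto\overline U$, as one sees by taking $U=zI$. The transposition in item~(1) is represented by
\[
\lambda f.\lambda x.\textstyle\sum_{d}\case{(f\,d)}{d'\mapsto\case{x}{d''\mapsto\delta_{d'}(d'')\cdot d}}.
\]
For $a\ge2$ this is not a physical operation on an unknown gate: applied to one half of the swap gate, it produces a matrix of rank one.
\end{example}

\subsection{Comparison with higher-order quantum theory}

Consider linear types whose data types are all of the form $Q_d$. Let $\mathcal H_{Q_d}=\C^d$ and $\mathcal H_{A\ar R}=\mathrm{Hom}(\mathcal H_A,\mathcal H_R)$, with the Hilbert--Schmidt inner product. The Choi isomorphism identifies $\Herm(\mathcal H_{A\ar R})$ with the linear maps $\Herm(\mathcal H_A)\to\Herm(\mathcal H_R)$, so that $\proj F$ becomes $\rho\mapsto F\rho F^\dagger$. Define affine spaces
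\[
C_{Q_d}=\{\rho\in\Herm(\C^d):\tr\rho=1\},\qquad C_{A\ar R}=\{\Phi:\Phi(C_A)\subseteq C_R\}.
\]
The positive elements of $C_A$ are the deterministic maps of type $A$ in higher-order quantum theory~\cite{BP,KU}. Call $A_1\Rightarrow\dots\Rightarrow A_n\Rightarrow Q_d$ \emph{wide} if $d>\prod_i\dim\mathcal H_{A_i}$.

\begin{corollary}\label{c:hoqt}
Suppose that every function type occurring in $R$ as the domain of an arrow is wide. Then the values of type $R$ represent exactly the $F\in\mathcal H_R$ such that $\proj F\in C_R$.
\end{corollary}

The type $Q_a\Rightarrow Q_b$ is wide when $a<b$. Transposition shows that the corollary fails for $a=b\ge2$.

\subsection{Beyond operator types}

The definition of $L_{A\ar D}$ makes sense for every data type $D$. One may therefore hope that Corollary~\ref{c:linear} holds with arbitrary data as results. Deutsch's problem gives a counterexample. The set $L_{\B\Rightarrow\B}$ consists of the matrices $M_\varphi$ of the four functions $\varphi:\{\vtt,\vff\}\to\{\vtt,\vff\}$. Put $\ell_d(M)=M_{\vtt,d}-M_{\vff,d}$ and
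\[
G(M)=\tfrac12\bigl(\ell_{\vtt}(M)+\ell_{\vff}(M),\ \ell_{\vtt}(M)-\ell_{\vff}(M)\bigr).
\]
Then $G(M_\varphi)=(\pm1,0)$ if $\varphi$ is constant, and $G(M_\varphi)=(0,\pm1)$ otherwise. So $G$ is linear and sends $L_{\B\Rightarrow\B}$ into $L_{\sharp\U+\sharp\U}$.

\begin{proposition}\label{p:deutsch}
No value of type $(\B\Rightarrow\B)\to(\sharp\U+\sharp\U)$ represents $G$.
\end{proposition}
\begin{proof}
Let $g_{d,e}$ be an abstraction sending the Boolean $d$ to $\sqrt2\cdot e$ and the other Boolean to $\vec0$. Then $w_\varphi=\frac1{\sqrt2}(g_{\vtt,\varphi(\vtt)}+g_{\vff,\varphi(\vff)})$ represents $M_\varphi$. Suppose that $u$ represents $G$. The domain of $\val(u\,w_\varphi)$ is $\{\mathtt{inl}(*)\}$ for constant $\varphi$, and $\{\mathtt{inr}(*)\}$ otherwise. Each $g_{d,e}$ occurs in $w_\varphi$ for one $\varphi$ of each kind, so $\val(u\,g_{d,e})$ has empty domain. Hence $u\,w_\varphi\eval\vec0$, a contradiction.
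\end{proof}

Allowing $\sharp$ over an arrow meets a different obstruction. The value $\frac1{\sqrt2}\bigl((\lambda x.\vtt)-(\lambda x.(*;\vtt))\bigr)$ has type $\sharp(\U\Rightarrow\sharp\B)$ and acts as the zero operator. At such types the norm depends on the code and not on the operator.

\section{Conclusions}

Theorem~\ref{t:main} extends the characterization of unitaries in~\cite{DGMV} to operator types of every order. The norm condition forces an untyped program to be polynomial in its duplicable function arguments and linear in the others, and every sphere-preserving functional of this kind has a realizer. Corollaries~\ref{c:second} and~\ref{c:hoqt} show where this agrees with higher-order quantum theory and where it does not.

The theorem does not cover the whole grammar of~\cite{DGMV}. We have not characterized sums and products of function types, function types with classical results, or the types $A\Rightarrow P$. Proposition~\ref{p:deutsch} shows that a characterization of all types would have to track the domains of distributions as well as their coefficients.

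\appendix

\subsection{Proofs related to Section~\ref{s:poly}}

\begin{proof}[Proof of Proposition~\ref{p:poly}]
\emph{Step 1: tests and explorers.} By induction on types we define a closed abstraction $\test_A$ and, for inhabited $A$, a finite nonempty set $\mathcal E_A$ of closed pure values. Put
\[
\test_D=\lambda x.\case{x}{d\mapsto *},\qquad \test_{A\ar R}=\lambda f.\sum_{e\in\mathcal E_A}\test_R\,(f\,e),\qquad\mathcal E_D=B_D,
\]
and abbreviate $(\test_A\,x);\vec0$ by $\chi_A(x)$. For an inhabited function type $R$, choose $u\in\sem R$ and let $\mathcal E_R=\{e_R\}$, where
\[
e_R=\lambda x_1.\Bigl(\chi_{A_1}(x_1)+\lambda x_2.\Bigl(\cdots+\lambda x_n.\Bigl(\chi_{A_n}(x_n)+u\,x_1\cdots x_n+\sum_{d\in B_D}0\cdot d\Bigr)\cdots\Bigr)\Bigr).
\]
Call a closed abstraction $\lambda x.s$ an \emph{explorer} of $A\ar R'$ if, for every closed pure value $w$, the domain of $s[x:=w]$ contains $\chi_A(w)$ and also
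\begin{itemize}
\item all of $B_D$, if $R'=\sharp D$;
\item some explorer of $R'$, if $R'$ is a function type.
\end{itemize}
By construction, $e_R$ is an explorer of $R$.

\emph{Step 2: realizers pass their tests.} We show by induction on $A$ that $\mathcal E_A\subseteq\sem A$, and that $\test_A\,f$ evaluates to a value with domain in $\{*\}$ for every $f\in\sem{\flat A}$. Both claims are clear for data types.

For a function type $R$, the induction hypothesis gives $\chi_{A_i}(v)\eval\vec0$ for all $v\in\sem{\flat A_i}$. So $e_R$ is well formed by Lemma~\ref{l:curry}. It returns the same vectors as $u$, so $e_R\in\sem R$.

Now let $f\in\dom(u')$ with $u'\in\sem{A\ar R'}$, and let $e\in\mathcal E_A\subseteq\sem A$. Since $u'\,e\Vdash R'$, the term $f\,e$ evaluates to a value with domain in $\sem{\flat R'}$. The induction hypothesis for $\test_{R'}$ applies to each element of that domain.

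\emph{Step 3: evaluation of open terms.} Let $\Gamma$ be a context of function types, and let $\theta$ send each variable to an explorer of its type. Let $t$ be a pure term with free variables in $\Gamma$, such that $\test_A\,(t\theta)$ converges. We claim that $t$ computes a polynomial $p:[\Gamma]\to T[A]$. If $t$ is a value, we claim more precisely that there is a polynomial $q:[\Gamma]\to[A]$ with $t\rho\rv q(\gamma)$ whenever $\rho\rv\gamma$ pointwise. For empty $\Gamma$, this claim and Step~2 prove the proposition.

We argue by induction on $h(\test_A\,(t\theta))$, for all $\Gamma$, $\theta$, $t$ and $A$ at once.

\emph{Case 1: $t$ is a value.} If $A$ is a data type, then $t\theta\in B_A$. Since $\theta$ substitutes abstractions, $t=t\theta$, and we take $q$ constant.

Suppose that $A=A'\ar R'$. The children of $\test_A\,(t\theta)$ are the terms $\test_{R'}\,(t\theta\;e)$ for $e\in\mathcal E_{A'}$. They converge, so $t\theta$ is an abstraction. Hence $t$ is a variable or an abstraction, and $t\rho$ is an abstraction. If $A'$ is a data type, the induction hypothesis gives a polynomial $p_d$ computed by $t\,d$ for each $d\in B_{A'}$. We take $q(\gamma)=(a\mapsto\sum_d\delta_d(a)\,p_d(\gamma))$. Otherwise we apply the induction hypothesis to $t\,y$, for a fresh variable $y:A'$ with $\theta(y)=e_{A'}$. It gives a polynomial $p'$, and we take $q(\gamma)=(a\mapsto p'(\gamma,a))$.

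\emph{Case 2: $t\triangleright\sum_i\alpha_it_i$.} The same step can be performed under $\theta$ and under $\rho$. Each $\test_A\,(t_i\theta)$ is a child of $\test_A\,(t\theta)$, so $t_i$ computes a polynomial $p_i$. Then $t$ computes $\sum_i\alpha_ip_i$.

\emph{Case 3: $t$ is irreducible and not a value.} Then $t=E[r]$, where $r$ is a destructor applied to values and is not a redex. By convergence, $r\theta$ is a redex. Since $\theta$ substitutes only abstractions, $r=x\,w$ for a variable $x:A'\ar R'$ of $\Gamma$ and a pure value $w$.

Let $E'$ be the evaluation context $\test_A\,(E\theta)$. Since $\theta(x)$ is an explorer, $E'[\chi_{A'}(w\theta)]$ is a child of $\test_A\,(t\theta)$. By Lemma~\ref{l:tree}, $\test_{A'}\,(w\theta)$ converges with a smaller height. So there is a polynomial $q$ with $w\rho\rv q(\gamma)$.

The children also include $E'[d]$ for all $d\in B_D$ if $R'=\sharp D$, or $E'[e]$ for an explorer $e$ of $R'$ otherwise. We apply the induction hypothesis to the terms $E[d]$ and combine the results with the $\delta_d$ as in Case~1, or we apply it to $E[y]$ with $\theta(y)=e$. Either way we obtain a polynomial $p'$ such that $(E\rho)[v]\rt p'(\gamma,a)$ whenever $v\rv a$ at type $R'$.

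Now let $\rho\rv\gamma$. Then $(x\,w)\rho\eval\sum_i\alpha_iv_i$, where $v_i\rv a_i$ and $\gamma(x)(q(\gamma))=\sum_i\alpha_i\,\eta a_i$. Therefore $t\rho\eval\sum_i\alpha_i(E\rho)[v_i]$, and
\[
t\rho\ \rt\ \sum_i\alpha_i\,p'(\gamma,a_i)\ =\ \Bigl(k\mapsto\gamma(x)(q(\gamma))\bigl(a\mapsto p'(\gamma,a)(k)\bigr)\Bigr).
\]
The last expression is a polynomial in $\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:def}]
Take an $\eta$-long $\beta$-normal term denoting $F$. It has the form $\lambda y_1\dots y_nz.e$, and each of its variables ranges over some $I_A$. Its subterms of type $\C$ have the forms
\[
\alpha,\qquad e+e',\qquad e\times e',\qquad\varphi(z),\qquad y(G_1,\dots,G_l)(z).
\]
Here $\alpha\in\C$, $\varphi$ is a function from a finite set to $\C$, and $z$ is a variable or constant of finite type. Each $G_i$ is either of this last kind or is again a normal term of a function type. We translate normal terms into the calculus, leaving variables and constants of finite type unchanged:
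\begin{gather*}
\code\alpha=\alpha\cdot *,\qquad\code{e+e'}=\code e+\code{e'},\qquad\code{e\times e'}=\code e;\code{e'},\qquad\code{\varphi(z)}=\case z{d\mapsto\varphi(d)\cdot *},\\
\code{y(G_1,\dots,G_l)(z)}=\case{(y\,\code{G_1}\cdots\code{G_l})}{d\mapsto\code{\delta_d(z)}},\\
\code{\lambda y_1\dots y_nz.e}=\lambda y_1\dots\lambda y_n.\Bigl((\lambda x.*)\,y_1;\ \dots;\ (\lambda x.*)\,y_n;\ \sum_{d\in B_D}\bigl(\code{e[z:=d]};d\bigr)\Bigr).
\end{gather*}
In the translation, replace each free variable $y$ by a closed pure value $v_y\rv a_y$. In the normal term, give $y$ the value $\dn a_y$. We claim that $\code e$ then evaluates to a value with domain in $\{*\}$ whose coefficient is the value of $e$, and that $\code G\rv\up G$.

The proof is by induction on the size of the normal term. The first four clauses are direct. For the fifth, $y\,\code{G_1}\cdots\code{G_l}\rt\eta a_y\bullet\up G_1\bullet\dots\bullet\up G_l$, so its vector is $(\dn a_y)(G_1,\dots,G_l)$ by the definition of $\dn$. The case construct selects the coordinate $z$. For the sixth, each partial application to pure values returns a single abstraction. The full application to values $v_i\rv a_i$ returns the vector $G(\dn a_1,\dots,\dn a_n)$. This matches the definition of $\up G$.

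Let $c(F)$ be the translation of the whole term. Every $y_i$ occurs in its body. By Proposition~\ref{p:poly} and the claim, the body evaluates to a value with domain in $B_D$ for all $y_i\in\sem{\flat A_i}$. So $c(F)$ is well formed by Lemma~\ref{l:curry}.
\end{proof}

\subsection{Proofs related to Section~\ref{s:linear}}

\begin{proof}[Proof of Lemma~\ref{l:mix}]
Let $\nu_0=*$ and $\nu_{j+1}=(*;\nu_j)$. These are distinct pure terms that evaluate to $*$. For quantum types define
\[
K_j^{\sharp D}=\lambda x.x,\qquad K_j^{A\Rightarrow Q}=\lambda f.\lambda x.\bigl(\nu_j;K_j^Q\,(f\,x)\bigr),
\]
and write $u^{(j)}=\val(K_j\,u)$. At function types these copies have the following properties.
\begin{itemize}
\item The map $(j,f)\mapsto f^{(j)}$ is injective on pure values. So $\|u^{(j)}\|=\|u\|$, and copies with different indices have disjoint domains.
\item If $u\,w$ converges, then $\val(u^{(j)}w)=\val(u\,w)^{(j)}$.
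\item If $f\rv a$, then $f^{(j)}\rv a$. This follows from the previous property by induction on the type.
\end{itemize}

Choose disjoint finite sets $J_1,\dots,J_r\subset\mathbb N$ and scalars $\beta_j$ such that $\sum_{j\in J_i}\beta_j=\mu_i$ for each $i$, and $\sum_j|\beta_j|^2=1$. To do so, split each $\mu_i$ into $N$ equal parts, with $N$ so large that $\sum_i|\mu_i|^2/N\le1$. Then add to $J_1$ two indices with opposite coefficients of the required size. Put $M_i=\sum_{j\in J_i}\beta_jK_j^R$. Item~(1) follows from the third property.

For item~(2), $t$ evaluates to $\sum_i\sum_{j\in J_i}\beta_ju_i^{(j)}$, where $u_i=\val(t_i)$. At a function type this is a distribution of abstractions of squared norm $\sum_j|\beta_j|^2=1$. Applying it to $w\in\sem{A_1}$ gives a sum of the same form, with the well-formed values $\val(u_i\,w)$ in place of the $u_i$. At $\sharp D$ the sum is $\sum_i\mu_iu_i$. Item~(2) follows by induction on the type.
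\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:rigid}]
We use induction on $R$, for all $\Gamma$, $\Theta$ and $\Psi$.

\emph{Quantum types.} For $\mu\in\C$, take $M_1,M_2$ from Lemma~\ref{l:mix} for the scalars $1-\mu$ and $\mu$. The term $M_1\,t+M_2\,t'$ computes $(1-\mu)p+\mu p'$. Under each $\theta\in\Theta$ it evaluates to a well-formed value. This value returns the same vectors as $t\langle\theta\rangle$, because $t\langle\theta\rangle\approx t'\langle\theta\rangle$. So the pair is admissible. Thus $\mu\mapsto\Psi((1-\mu)p+\mu p')$ is a polynomial of constant norm, and Fact~\ref{f:liouville} gives $\Psi(p)=\Psi(p')$.

\emph{Pure types.} Let $R=A\to R'$. The substitutions in $\Theta$ are pure, and each $\val(t\langle\theta\rangle)$ is a single abstraction. If $R'$ is pure then so is $A$, so the sets of substitutions defined below meet the purity requirement. With $x$ and $g$ fresh, put
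\[
\bar t=\lambda x.t\,x,\qquad\bar p(\gamma)=(a\mapsto p(\gamma)\bullet a),\qquad p_0(\gamma)=\bigl(k\mapsto p(\gamma)(f\mapsto k(\bar p(\gamma)))\bigr),\qquad p_1(\gamma)=\eta(\bar p(\gamma)).
\]
The term $(\lambda g.\bar t)\,t$ computes $p_0$, and $\bar t$ computes $p_1$. Define $p_0'$ and $p_1'$ in the same way from $(t',p')$. We prove three equalities.

(i) $\Psi(p)=\Psi(p_0)$. Let $\Gamma_1=\Gamma,g:R,x:A$. Let $\Theta_1$ consist of the substitutions $(\theta,\ g:=\val(t\langle\theta\rangle),\ x:=w)$ with $\theta\in\Theta$ and $w\in\sem A$. For $q:[\Gamma_1]\to T[R']$ put
\[
q^\circ(\gamma)=\Bigl(k\mapsto p(\gamma)\bigl(f\mapsto k(a\mapsto q(\gamma,f,a))\bigr)\Bigr).
\]
If $(s,q)$ is admissible for $R',\Gamma_1,\Theta_1$, then $((\lambda g.\lambda x.s)\,t,\ q^\circ)$ is admissible for $R,\Gamma,\Theta$. So the polynomial $q\mapsto\Psi(q^\circ)$ satisfies the hypothesis of the lemma at $R'$. The terms $g\,x$ and $t\,x$ compute $q_1(\gamma,f,a)=f(a)$ and $q_2(\gamma,f,a)=p(\gamma)\bullet a$. Both pairs are admissible, and the two terms have the same value under each substitution in $\Theta_1$. By induction, $\Psi(q_1^\circ)=\Psi(q_2^\circ)$. Finally, $q_1^\circ=p$ and $q_2^\circ=p_0$.

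(ii) $\Psi(p_0)=\Psi(p_1)$. The term $(1-\mu)\cdot(\lambda g.\bar t)\,t+\mu\cdot\bar t$ computes $(1-\mu)p_0+\mu p_1$. Under $\theta\in\Theta$ it evaluates to the single abstraction $\bar t\langle\theta\rangle$, which belongs to $\sem R$. So the pair is admissible for every $\mu$, and Fact~\ref{f:liouville} applies.

(iii) $\Psi(p_1)=\Psi(p_1')$. Let $\Gamma_2=\Gamma,x:A$, and let $\Theta_2$ consist of the substitutions $(\theta,\ x:=w)$ with $\theta\in\Theta$ and $w\in\sem A$. Put $q^\diamond(\gamma)=\eta(a\mapsto q(\gamma,a))$. If $(s,q)$ is admissible for $R',\Gamma_2,\Theta_2$, then $(\lambda x.s,\ q^\diamond)$ is admissible for $R,\Gamma,\Theta$. The terms $t\,x$ and $t'\,x$, with the polynomials $p(\gamma)\bullet a$ and $p'(\gamma)\bullet a$, form admissible pairs. They are related by $\approx$ under each substitution in $\Theta_2$. The induction hypothesis for $q\mapsto\Psi(q^\diamond)$ gives the equality.

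Applying (i) and (ii) to $(t',p')$ as well, we get $\Psi(p)=\Psi(p_1)=\Psi(p_1')=\Psi(p')$.
\end{proof}

\subsection{Proofs related to Section~\ref{s:repr}}

\begin{proof}[Proof of Corollary~\ref{c:linear}]
For a linear function type $R$, let $Y_R$ be the finite-dimensional space of multilinear maps $\prod_i\mathrm{span}(L_{A_i})\to\C^{B_D}$. After uncurrying, $L_R$ is the set of those that send $\prod_iL_{A_i}$ to unit vectors. For data types let $Y_D=X_D$.

We construct linear maps $r:X_A\to Y_A$, polynomial in coordinates, such that $r(S_A)=L_A$ and
\begin{equation}\label{e:r}
F(b_1,\dots,b_n)=(rF)(rb_1,\dots,rb_n)\qquad(F\in S_R,\ b_i\in S_{A_i}).
\end{equation}
At data types, $r$ is the identity. For $R$, choose $e_{ij}\in S_{A_i}$ whose images under $r$ form a basis of $\mathrm{span}(L_{A_i})$, using the standard basis at data types. Define $rF$ by $(rF)(re_{1j_1},\dots,re_{nj_n})=F(e_{1j_1},\dots,e_{nj_n})$.

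Let $F\in S_R$ and $b_i\in S_{A_i}$, and write $rb_i=\sum_j\alpha_j\,re_{ij}$. To prove~\eqref{e:r}, it suffices to show that
\[
\Delta=F(\dots,b_i,\dots)-\sum_j\alpha_jF(\dots,e_{ij},\dots)
\]
vanishes, since we can then expand the arguments one after the other. This is clear if $A_i$ is a data type. Otherwise $A_i$ is a quantum function type. The polynomial $z=b_i-\sum_j\alpha_je_{ij}$ satisfies (S2), and it vanishes on arguments from the spheres by~\eqref{e:r} at $A_i$. So $b_i+\mu z\in S_{A_i}$ for every $\mu$. By (S1) and (S2) for $F$, the vector $F(\dots,b_i,\dots)+\mu\Delta$ has norm $1$ for every $\mu$. Hence $\Delta=0$.

Equation~\eqref{e:r} gives $r(S_R)\subseteq L_R$. Conversely, extend $G\in L_R$ multilinearly to $\prod_iY_{A_i}$ and put $F(b_1,\dots,b_n)=G(rb_1,\dots,rb_n)$. This is a multilinear polynomial that satisfies (S1). So $F\in S_R$, and $rF=G$.

By~\eqref{e:rep}, \eqref{e:r} and induction on types, a value represents $F\in S_A$ if and only if it represents $rF\in L_A$. The corollary now follows from Theorem~\ref{t:main}.
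\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:hoqt}]
By Corollary~\ref{c:linear}, it suffices to prove the first of the following claims. We prove all three by induction on types $R$ satisfying the hypothesis.
\begin{itemize}
\item[(i)] $L_R=\{F\in\mathcal H_R:\proj F\in C_R\}$.
\item[(ii)] $C_R$ contains a positive multiple of the identity, and the trace is constant on $C_R$.
\item[(iii)] If $R$ is $Q_d$ or is wide, then $C_R$ is the affine hull of $\{\proj F:F\in L_R\}$.
\end{itemize}
They are clear for $Q_d$. Let $R=A_1\ar\cdots\ar A_n\ar Q_d$. By (ii) and (iii), $L_{A_i}$ spans $\mathcal H_{A_i}$. So the elements of $L_R$ are linear maps $F:\mathcal K\to\C^d$, where $\mathcal K=\bigotimes_i\mathcal H_{A_i}$. Let $N=\dim\mathcal K$ and
\[
\mathcal W=\{W\in\Herm(\mathcal K):\tr\bigl(W(\rho_1\otimes\dots\otimes\rho_n)\bigr)=1\text{ for all }\rho_i\in C_{A_i}\}.
\]
Let $\tau:\Herm(\mathcal H_R)\to\Herm(\mathcal K)$ be the linear map with $\tau(\proj F)=F^\dagger F$, which is a partial trace. Unfolding the definition gives $C_R=\tau^{-1}(\mathcal W)$.

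A map $F$ belongs to $L_R$ if and only if $F^\dagger F$ satisfies the condition defining $\mathcal W$ for all $\rho_i=\proj{x_i}$ with $x_i\in L_{A_i}$. By (iii) at the $A_i$, this means $F^\dagger F\in\mathcal W$, which proves (i). By (ii) at the $A_i$, the space $\mathcal W$ contains $\kappa I$ for some $\kappa>0$ and has constant trace. This proves (ii).

Suppose that $d>N$, and let $Z\subseteq C_R$ be the affine hull in (iii). The positive elements of $\mathcal W$ span it affinely, since it contains $\kappa I$. Each of them has the form $F^\dagger F$. So $\tau(Z)=\mathcal W$, and it remains to show that $Z$ contains the fibre $\tau^{-1}(\kappa I)$.

We use the standard decomposition into traceless parts. Write $\mathfrak h_k$ for the traceless Hermitian $k\times k$ matrices. Then $\ker\tau=(I\otimes\mathfrak h_d)\oplus(\mathfrak h_N\otimes\mathfrak h_d)$. The summands are non-isomorphic irreducible real representations of $U(N)\times U(d)$, except that the second is zero when $N=1$.

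The operators $\kappa\proj V$, for isometries $V:\mathcal K\to\C^d$, form an orbit contained in $Z$. The affine hull of this orbit contains its barycentre $(\kappa/d)I$, and its direction is an invariant subspace of $\ker\tau$. The component of $\proj V$ in the first summand is nonzero, because $VV^\dagger$ is not scalar when $d>N$. Its component in the second is nonzero when $N>1$, because $VhV^\dagger$ is nonzero and traceless for every nonzero $h\in\mathfrak h_N$. So the direction is all of $\ker\tau$, which proves (iii).
\end{proof}

\end{document}
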